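\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Lap}{\operatorname{Lap}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ECS}{\mathrm{ECS}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\title{Private Estimation of the Average Degree\\ with an Optimal Number of Queries}
\author{Claude}
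\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many degree and neighbor queries are needed to estimate the average degree of a graph with $\eps$-edge differential privacy. For $n$ vertices, $m$ edges, relative error $\rho$ and constant success probability, the answer is
\[
\Theta\left(\min\left\{n,\ \frac{n}{\rho^{2}\sqrt m},\ \frac{n}{\rho\sqrt m}+\frac{n^{1/3}}{\rho^{4/3}}\right\}\right)
\]
for all $\eps$ down to order $1/(\rho m)$, below which no number of queries suffices. The bound does not depend on $\eps$, and the lower bound holds without privacy. In particular, on graphs of average degree at least one, $O(\sqrt n/\rho)$ queries replace the $\sqrt n\cdot\poly(\log n,1/\rho,1/\eps)$ queries of Blocki, Grigorescu and Mukherjee (ICALP 2022). Both bounds also improve on those known for non-private algorithms.

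The algorithm rests on a new unbiased estimator of the number of edges. When an edge is added, this estimator changes by a constant in expectation, and we show that this is enough for pure differential privacy.
\end{abstract}

\section{Introduction}

A network that records contacts between people may be too large to read and too sensitive to describe exactly. An algorithm that reports a statistic of such a network should look at a small part of it, and its output should reveal little about any one contact. Differential privacy (DP)~\cite{DMNS} makes the second requirement precise.

\begin{definition}[Differential privacy]
Two graphs on the vertex set $V=[n]$ are \emph{edge-neighboring} if they differ in one edge. They are \emph{node-neighboring} if all the edges in which they differ share a vertex. An algorithm $\cA$ is $\eps$-edge DP (resp.\ $\eps$-node DP) if $\Pr[\cA(G)\in S]\le e^{\eps}\Pr[\cA(G')\in S]$ for all edge-neighboring (resp.\ node-neighboring) $G,G'$ and all sets $S$ of outputs.
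\end{definition}

Private algorithms that read the whole graph have been studied at length, beginning with~\cite{NRS} for edge privacy and~\cite{BBDS,KNRS} for node privacy. Much less is known when the number of queries must be sublinear. The basic problem in that setting is to estimate the average degree. Sivasubramaniam, Li and He~\cite{SLH} gave a private algorithm with approximation ratio close to $2$. Blocki, Grigorescu and Mukherjee~\cite{BGM} obtained ratio $1+\rho$ for every $\rho>0$, and their result was improved by two general methods for making approximation algorithms private~\cite{BGMZ,Tetek}.

All of these $(1+\rho)$-approximations pay a factor polynomial in $1/\eps$ in the number of queries. For some problems privacy does conflict with sublinear time~\cite{BFGM}. We show that for the average degree it costs only a constant factor, whenever it is achievable at all. We also find the optimal number of queries, which to our knowledge was open even without privacy.

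\subsection{Our Results}

\subsubsection{Privately Approximating the Average Degree}

We use the model of~\cite{GR,BGM}. The input is a simple graph $G=(V,E)$ with $V=[n]$ and $m=|E|$. A \emph{degree query} returns the degree $d_v$ of a vertex $v$. A \emph{neighbor query} returns the $i$-th neighbor of $v$, in an arbitrary fixed order. Since $n$ is known, estimating $\bar d=2m/n$ is the same as estimating $m$. Define
\[
Q(n,m,\rho):=\min\left\{n,\ \frac{n}{\rho^{2}\sqrt m},\ \frac{n}{\rho\sqrt m}+\frac{n^{1/3}}{\rho^{4/3}}\right\},\qquad Q(n,0,\rho):=n .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $\rho,\eps\in(0,1]$ and $\beta\in(0,1/3]$. There is an $\eps$-edge DP algorithm that, on every graph, outputs a number $\tilde m$ satisfying
\[
|\tilde m-m|\le \rho m+\frac{C\log(1/\beta)}{\eps}
\]
with probability at least $1-\beta$, and makes $O(Q(n,m,\rho)\log(1/\beta))$ queries in expectation. It needs no prior information about $m$.

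Given a number $m_0\in[1,n^2]$, the algorithm can be run so that it never makes more than $O(Q(n,m_0,\rho)\log(1/\beta))$ queries. It is then still private on all graphs, and the other guarantees hold whenever $m\ge m_0$.
\end{theorem}

Running the algorithm with $\rho/2$ gives a $(1\pm\rho)$-approximation as soon as $\eps\ge 2C\log(1/\beta)/(\rho m)$. The first part of the next corollary is the setting of~\cite{BGM}, and follows by taking $m_0=n/2$. The second part follows by replacing $\eps$ with $\eps/n$, since node-neighboring graphs differ in fewer than $n$ edges.

\begin{corollary}\label{cor:main}
Let $\rho,\eps,\beta$ and $C$ be as above.
\begin{enumerate}[nosep]
\item If $\eps\ge 4C\log(1/\beta)/(\rho n)$, there is an $\eps$-edge DP algorithm that always makes $O(\min\{n,\sqrt n/\rho\}\log(1/\beta))$ queries and, whenever $\bar d\ge1$, returns a value in $(1\pm\rho)\bar d$ with probability at least $1-\beta$.
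\item There is an $\eps$-node DP algorithm that makes $O(Q(n,m,\rho)\log(1/\beta))$ queries in expectation and estimates $\bar d$ to within $\rho\bar d+2C\log(1/\beta)/\eps$ with probability at least $1-\beta$.
\end{enumerate}
\end{corollary}

The main theorem of~\cite{BGM} uses $\sqrt n\cdot\poly(\log n,1/\rho,1/\eps)$ queries, and assumes $\bar d\ge 1$ and $1/\eps=o(\log^{1/4}n)$. Blocki, Grigorescu, Mukherjee and Zhou~\cite{BGMZ} relaxed both assumptions and obtained $(n/\sqrt m)\cdot\poly(\log n,1/\rho,1/\eps)$ queries. The best previous bound is due to T\v{e}tek~\cite{Tetek}, who runs a non-private algorithm at accuracy $\Theta(\eps\rho)$ and adds noise that hides its error. For the average degree, the cost of this approach is of order $n/(\eps^2\rho^2\sqrt m)$.

Without privacy, Feige~\cite{Feige} gave a $(2+\rho)$-approximation from degree queries alone, and Goldreich and Ron~\cite{GR} gave a $(1+\rho)$-approximation with $(n/\sqrt m)\cdot\poly(\log n,1/\rho)$ queries. Orienting the edges by degree leads to $O(n/(\rho^2\sqrt m))$ queries~\cite{Seshadhri,ERS}; see~\cite{BCS,ES} for the form without logarithmic factors. T\v{e}tek and Thorup~\cite{TT} obtained $\tilde O(\sqrt n/\rho+1/\rho^2)$ queries for $m=\Omega(n)$. They reached $\tilde O(n/(\rho\sqrt m))$, up to an additive $\poly(1/\rho)$ term, only in stronger query models. Theorem~\ref{thm:main} is at least as good as each of these $(1+\rho)$-approximation bounds in our model. It is polynomially better than all of them when, for example, $m=n^{6/5}$ and $\rho=n^{-1/5}$.

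\subsubsection{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for all $n\ge4$, $2\le m\le n^2$ and $0<\rho\le1/4$. Suppose that an algorithm, private or not, returns a value in $(1\pm\rho)|E|$ with probability at least $2/3$ on every $n$-vertex graph with $cm\le|E|\le m$. Then on some such graph it makes at least $c\,Q(n,m,\rho)$ queries in expectation.
\end{theorem}

Goldreich and Ron~\cite{GR} proved a lower bound of $\Omega(n/\sqrt{\rho m})$. T\v{e}tek and Thorup~\cite{TT} improved it to $\Omega(n/(\rho\sqrt m))$ for $\rho\ge\sqrt m/n$. Theorems~\ref{thm:main} and~\ref{thm:lower} close the remaining gap. For $\rho\le\min\{n,m\}^{-1/2}$ the complexity is $\Theta(n)$, and for larger $\rho$ it is of order
\[
\begin{cases}
n/(\rho\sqrt m) & \text{if } m\le n^{4/3}\rho^{2/3},\\
n^{1/3}/\rho^{4/3} & \text{if } n^{4/3}\rho^{2/3}\le m\le (n/\rho)^{4/3},\\
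n/(\rho^2\sqrt m) & \text{if } m\ge (n/\rho)^{4/3}.
\end{cases}
\]
The middle expression is also the complexity of estimating a sum of $n$ weights from uniform and weight-proportional samples, as determined by Beretta and T\v{e}tek~\cite{BT}. Their algorithm needs proportional samples, which our model does not provide. Their lower bound concerns an oracle without neighbor queries.

The ranges of $\eps$ are optimal too. By a standard argument (Proposition~\ref{prop:range}), a $(1\pm\rho)$-approximation requires $\rho m=\Omega(1/\eps)$ under edge privacy and $\rho\bar d=\Omega(1/\eps)$ under node privacy.

\subsection{Organization}
Section~\ref{sec:ecs} introduces our privacy tool. Section~\ref{sec:overview} presents the algorithm and the ideas behind both theorems. Privacy is proved in Section~\ref{sec:privacy}. After some preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:accuracy} bounds the error and the number of queries. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:open} lists open questions.

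\subsection{Expected Coupled Sensitivity as a Tool in Privacy Analysis}\label{sec:ecs}

{\bf Background and Motivation.} The coupled global sensitivity of~\cite{BGM} couples the runs of a randomized algorithm on two neighboring inputs and takes the largest possible difference of the outputs. This is a demanding measure for a sampling algorithm. The algorithm rarely meets the edge in which the inputs differ, but when it does, it gives that edge a large weight. These two effects cancel in expectation, which suggests the following relaxation.

\begin{definition}[Expected coupled sensitivity]
For a randomized algorithm $\cA$ with real output, let
\[
\ECS_\cA:=\max_{G,G'}\ \inf\ \E\,|Z-Z'| ,
\]
where the maximum is over edge-neighboring graphs and the infimum is over all couplings $(Z,Z')$ of $\cA(G)$ and $\cA(G')$.
\end{definition}

The infimum is the earth mover's distance, which Varma and Yoshida~\cite{VY} used to measure the stability of graph algorithms. Laplace noise of scale $\ECS_\cA/\eps$ does not give pure privacy, because a rare large output remains visible in the tail. Releasing one bit does. The next statement is a form of randomized response~\cite{Warner}; its proof is in Appendix~\ref{app:bit}.

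\begin{theorem}\label{thm:bit}
Let $\cA$ take values in $[0,1]$ and let $0<\eta\le1/2$. The mechanism that runs $\cA$ and then outputs $1$ with probability $\eta+(1-2\eta)\cA(G)$, and $0$ otherwise, is $(\ECS_\cA/\eta)$-edge DP.
\end{theorem}

The same principle underlies privacy amplification by subsampling. Fichtenberger, Gentle, Mukherjee and Sen~\cite{FGMS} recently combined amplification with randomized response to obtain private property testers for dense and bounded-degree graphs, at essentially the non-private cost. In a general graph a sampler may visit an endpoint of the differing edge on every run. We therefore bound the expected effect of that edge, and not the probability of meeting it.

{\bf How we use it.} We construct an estimator of $m$ whose expected coupled sensitivity is at most $15$ on all graphs, for every sample size. Theorem~\ref{thm:bit} then lets us compare $m$ with a threshold, up to a margin $\sigma$, at privacy cost $O(1/\sigma)$. A search with geometrically shrinking margins finds $m$, and its privacy cost is dominated by the last margin. Beyond this we use only the standard facts on composition, post-processing, group privacy and the Laplace mechanism~\cite{DR}.

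\subsection{Technical Overview}\label{sec:overview}

\subsubsection{Privately Estimating the Average Degree}

{\bf An estimator with a second-order error.} Take two independent vertex samples, each containing every vertex with probability $p$. Let $\xi_u$ and $\xi'_u$ be their indicators divided by $p$. Orient the edges arbitrarily, and let the edge $(u,v)$ contribute
\[
\xi_u+\xi'_v-\xi_u\xi'_v=1-(\xi_u-1)(\xi'_v-1).
\]
The errors of distinct edges are uncorrelated, so the sum has mean $m$ and variance at most $m/p^2$. Samples of size $pn\approx n/(\rho\sqrt m)$ would therefore suffice. An error that is a product of two errors is the hallmark of doubly robust estimators in statistics~\cite{RRZ}.

The difficulty is that neighbor queries are slow at finding the edges between the two samples. So we replace $\xi'_v$ by a normalized count $B_v$ of the arrivals at $v$ of random steps out of the second sample. Reaching high-degree vertices through their sampled neighbors is an idea used in~\cite{TT}. The product term becomes a count of collisions between steps out of the two samples. We apply this correction mainly to vertices of degree above a threshold $\theta$, since there are few of them and they collide often. Vertices of lower degree contribute little variance without it.

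{\bf Smooth weights.} Call $(u,v)$ an \emph{arc} if $uv\in E$, so that there are $2m$ arcs. The orientation by degree of~\cite{Seshadhri,ERS} is sensitive, since one new edge can reverse many others. We use a fractional orientation and a soft threshold:
\[
c_{uv}:=\frac{d_v}{d_u+d_v}\quad\text{for each arc }(u,v),\qquad h_v:=\frac{d_v}{d_v+\theta}.
\]
We allow $\theta=\infty$, which means $h_v=0$. Since $c_{uv}+c_{vu}=1$, the weights $c_{uv}$ sum to $m$. We write $\Gamma(v)$ for the set of neighbors of $v$, and sums over vertices omit isolated vertices.

\begin{algorithm}[ht]
\caption{\textbf{CrossEstimate}$(q,\lambda,\theta)$, for an integer $q\ge1$, $\lambda>0$ and $\theta\in(0,\infty]$}\label{alg:est}
\begin{enumerate}[nosep]
\item Let $p:=q/n$. Draw two independent \emph{batches} of arcs, each as follows. Choose $u_1,\dots,u_q\in V$ uniformly and independently. For each $i$, draw $\Poi(\lambda d_{u_i}/p)$ uniform neighbors $v$ of $u_i$, with replacement, and record the arcs $(u_i,v)$.
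\item Let $N_{uv}$ and $N'_{uv}$ be the multiplicities of $(u,v)$ in the two batches. Let $\Lambda$ be the total number of recorded arcs. Put
\[
A_v:=\frac1\lambda\sum_{u\in\Gamma(v)}c_{uv}N_{uv},\qquad B_v:=\frac1{\lambda d_v}\sum_{u\in\Gamma(v)}N'_{uv}.
\]
\item Start with $Y:=0$. For each arc $(u,v)$ of the second batch, counted with multiplicity, draw a fresh uniform neighbor $w$ of $v$ and add $h_vc_{wv}/\lambda$ to $Y$.
\item Return $X:=\sum_v A_v+Y-\sum_v h_vA_vB_v$.
\end{enumerate}
\end{algorithm}

By Poisson splitting, each $u_i$ records each of its outgoing arcs $\Poi(\lambda/p)$ times, independently. Hence $\E N_{uv}=\E N'_{uv}=\lambda$ and $\E\Lambda=4\lambda m$. Algorithm~\ref{alg:est} makes at most $2q+4\Lambda$ queries, and $\Lambda$ is known after the first $2q$ degree queries. The distribution of its output does not depend on the order of the adjacency lists.

{\bf The private comparison.} Fix $\kappa:=10^4$. For a guessed upper bound $U$ on $m$ and a relative margin $\alpha>0$, let
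\[
R_1:=\frac{n}{\alpha^2\sqrt U},\qquad R_2:=\frac{n}{\alpha\sqrt U}+\frac{n^{1/3}}{\alpha^{4/3}}+\frac1{\alpha^2},\qquad R(U,\alpha):=\min\{R_1,R_2\}.
\]
Algorithm~\ref{alg:cmp} tests whether $m$ exceeds $\tau$. It requires $1\le U\le n^2$, $0<\sigma\le U$, $\tau+\sigma\le U$ and $0<\eta\le1/2$. The term $\Lambda/(\kappa q)$ in its score allows it to abandon an expensive run without harming privacy.

\begin{algorithm}[ht]
\caption{\textbf{PrivateCompare}$(U,\tau,\sigma,\eta)$}\label{alg:cmp}
\begin{enumerate}[nosep]
\item Let $\alpha:=\sigma/U$, $q:=\lceil\kappa R(U,\alpha)\rceil$ and $\lambda:=q/U$. If $R_1\le R_2$, let $\theta:=\infty$. Otherwise let $\theta:=\alpha^2Uq/(\kappa n)$.
\item Run \textbf{CrossEstimate}$(q,\lambda,\theta)$ and compute the score
\[
Z:=\min\left\{1,\ \max\left\{0,\ \frac{X-\tau}{\sigma}+\frac12\right\}+\frac{\Lambda}{\kappa q}\right\}.
\]
If $\Lambda\ge\kappa q$, then $Z=1$ whatever $X$ is, so stop the run before any neighbor query.
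\item Output $1$ with probability $\eta+(1-2\eta)Z$, and $0$ otherwise.
\end{enumerate}
\end{algorithm}

{\bf The search.} Algorithm~\ref{alg:main} first finds $m$ up to a constant factor by halving a guess, as is usual for this problem~\cite{GR,Tetek}. It then shrinks an interval that contains $m$. When no lower bound on $m$ is given, we take $m_0=1$.

\begin{algorithm}[ht]
\caption{\textbf{Main DP Algorithm}, with parameters $\rho,\eps,m_0$}\label{alg:main}
\begin{enumerate}[nosep]
\item Let $F:=10^6/\eps$ and $U:=n^2$. Write $\eta_U:=\frac1{400}\sqrt{F/U}$.
\item\label{st:coarse} While $U\ge2\max\{m_0,F\}$ and \textbf{PrivateCompare}$(U,3U/8,U/8,\eta_U)$ returns $0$, replace $U$ by $U/2$. (The comparison is run only if the first condition holds.)
\item\label{st:exact} If $R(U,\rho)>n$, query all degrees and return $m+\Lap(2/\eps)$.
\item Let $W:=\max\{\rho U/4,F\}$, and let $J\ge0$ be the least integer with $(3/4)^JU\le W$. Set $\ell:=0$ and $D:=U$.
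\item\label{st:fine} For $j=J,J-1,\dots,1$: run \textbf{PrivateCompare}$(U,\ell+D/2,D/4,1/10)$ independently $2j+9$ times. If the majority is $1$, replace $\ell$ by $\ell+D/4$. In either case, then replace $D$ by $3D/4$.
\item Return $\ell$.
\end{enumerate}
\end{algorithm}

Throughout Step~\ref{st:fine} we have $\ell+D\le U$, so every call is legal. By the choice of $J$, the margin in round $j$ satisfies
\begin{equation}\label{eq:margin}
\sigma_j>\tfrac14(4/3)^{j-1}W .
\end{equation}
With hashing and unit-cost arithmetic and sampling, the expected running time is proportional to the number of queries.

\subsubsection{The Lower Bound}

The hard input consists of $g$ blocks. Each block hides a $d$-regular bipartite graph among isolated vertices. According to a hidden bit, this graph is either $K_{d,d}$ or a random $d$-regular graph with $d+t$ vertices on each side. Estimating $m$ detects a bias of order $1/\sqrt g$ in these bits.

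Degrees do not tell the two kinds of block apart. An algorithm must count how often it hits the hidden vertices, or how often its neighbor queries collide. To control the collisions we need just one estimate on the random graph, which a switching argument in the style of McKay~\cite{McKay} provides. A martingale argument then adds up the information over the blocks, in the spirit of composition theorems for gap majority~\cite{BB}. Different choices of $g$ give the three regimes of $Q$.

\section{Privacy Analysis of Theorem~\ref{thm:main}}\label{sec:privacy}

\begin{theorem}\label{thm:privacy}
Algorithm~\ref{alg:main} is $\eps$-edge DP.
\end{theorem}

We treat the three algorithms in turn. Nothing in this section assumes that the guess $U$ is correct.

\begin{lemma}\label{lem:sens}
Fix any $q,\lambda,\theta$, and let $\hat G$ be $G$ with one added edge. The runs of \textbf{CrossEstimate} on $G$ and $\hat G$ can be coupled so that $\E|\hat X-X|\le15$ and $\E|\hat\Lambda-\Lambda|=4\lambda$.
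\end{lemma}

\begin{proof}
Let $ab$ be the new edge. Hats mark quantities of $\hat G$. Put $f_{uv}:=h_vc_{uv}$ and $P_{vu}:=1/d_v$ for each arc $(u,v)$. Extend $c$, $f$ and $P$ by zero to all other pairs.

\emph{The weights.} For $d\ge1$ and $s>0$ we have
\[
\frac{d+1}{d+1+s}-\frac{d}{d+s}=\frac{s}{(d+s)(d+s+1)}\le\frac1{4d}.
\]
An arc of $G$ has at most one endpoint in $\{a,b\}$. For $z\in\{a,b\}$, each of the $2d_z$ arcs of $G$ at $z$ therefore changes its weight $c$ by at most $1/(4d_z)$. The two new arcs have total weight $1$. Also, $h_z$ changes by at most $1/(4d_z)$, and this affects the $d_z$ arcs into $z$. Hence
\begin{equation}\label{eq:weights}
\sum_{u,v}|\hat c_{uv}-c_{uv}|\le2,\qquad \sum_{u,v}|\hat f_{uv}-f_{uv}|\le\frac52 .
\end{equation}

\emph{The coupling.} Draw both batches in $\hat G$, and obtain the batches for $G$ by deleting the copies of $(a,b)$ and $(b,a)$. This gives the correct distribution, and $\E|\hat\Lambda-\Lambda|=4\lambda$. In Step~3, for a copy of an arc $(u,v)$ of $G$, draw the neighbor $\hat w$ of $v$ in $\hat G$. Set $w:=\hat w$ if $\hat w\in\Gamma(v)$, and otherwise draw $w$ uniformly from $\Gamma(v)$. Below, $N$ and $N'$ denote the multiplicities in $\hat G$.

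\emph{The three terms of $X$.} The first term is $\lambda^{-1}\sum c_{uv}N_{uv}$. By~\eqref{eq:weights}, its expected absolute change is at most $2$.

For $Y$, the two new arcs contribute at most $2$ in expectation. An arc $(u,v)$ of $G$ has $\lambda$ copies in expectation. For each copy, the expected absolute change is at most
\[
\frac1\lambda\left(\frac1{d_v}\sum_{w\in\Gamma(v)}|\hat f_{wv}-f_{wv}|+\frac{\mathbf 1[v\in\{a,b\}]}{d_v+1}\right).
\]
Summing over the $d_v$ arcs into each $v$ gives $\E|\hat Y-Y|\le2+\frac52+2=\frac{13}2$.

The last term is $\lambda^{-2}\sum_{u,v,w}f_{uv}P_{vw}N_{uv}N'_{wv}$. The batches are independent, so its expected absolute change is at most
\[
\sum_{u,v,w}|\hat f_{uv}\hat P_{vw}-f_{uv}P_{vw}|
\le\sum_{u,v}|\hat f_{uv}-f_{uv}|+\sum_{u,v}f_{uv}\sum_w|\hat P_{vw}-P_{vw}|
\le\frac52+\sum_{z\in\{a,b\}}d_z\cdot\frac2{d_z+1}\le\frac{13}2 .
\]
The three bounds add up to $15$.
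\end{proof}

\begin{lemma}\label{lem:cmp-private}
\textbf{PrivateCompare}$(U,\tau,\sigma,\eta)$ is $\frac{16}{\eta\sigma}$-edge DP.
\end{lemma}

\begin{proof}
The parameters $q,\lambda,\theta$ do not depend on the edges, and stopping early does not alter $Z$. Under the coupling of Lemma~\ref{lem:sens},
\[
\E|\hat Z-Z|\le\frac{15}\sigma+\frac{4\lambda}{\kappa q}=\frac{15}\sigma+\frac4{\kappa U}\le\frac{16}\sigma .
\]
Now apply Theorem~\ref{thm:bit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
Call the numbers $n^2/2^i$, for integers $i\ge0$, the \emph{levels}. Step~\ref{st:coarse} makes at most one comparison at each level $U\ge2F$. These levels satisfy
\begin{equation}\label{eq:levels}
\sum_{U\ge 2F}U^{-1/2}\le\frac{(2F)^{-1/2}}{1-2^{-1/2}}<\frac{2.5}{\sqrt F}.
\end{equation}
By Lemma~\ref{lem:cmp-private} and composition, the privacy cost of Step~\ref{st:coarse} is at most $\sum_U 51200/\sqrt{FU}\le128000/F<\eps/2$.

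Now fix the resulting $U$. It determines which branch is taken in Step~\ref{st:exact}. The Laplace mechanism there is $\eps/2$-edge DP. In the other branch, \eqref{eq:margin} and $W\ge F$ bound the privacy cost of Step~\ref{st:fine} by
\[
\sum_{j\ge1}(2j+9)\,\frac{640}{F}\left(\frac34\right)^{j-1}=\frac{640\cdot68}{F}<\frac\eps2 .
\]
The theorem follows by adaptive composition.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

The accuracy analysis uses one fact about batches.

\begin{fact}\label{fact:batch}
Let $N$ be the multiplicities of one batch, and let $a_{uv}$ be real weights on the arcs. Then $T:=\lambda^{-1}\sum a_{uv}N_{uv}$ has mean $\sum a_{uv}$, and
\[
\Var T\le\frac1\lambda\sum_{(u,v)}a_{uv}^2+\frac1p\sum_u\Big(\sum_{v\in\Gamma(u)}a_{uv}\Big)^2 .
\]
\end{fact}

\begin{proof}
Given $u_1,\dots,u_q$, the $N_{uv}$ are independent Poisson variables. So the expected conditional variance of $T$ is $\lambda^{-1}\sum a_{uv}^2$. The conditional mean is $p^{-1}\sum_i\bar a(u_i)$, where $\bar a(u):=\sum_va_{uv}$. It has mean $\sum a_{uv}$ and variance at most $p^{-2}(q/n)\sum_u\bar a(u)^2$.
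\end{proof}

For the lower bound we use Pinsker's inequality, $d_{TV}(P,P')\le\sqrt{\KL(P\|P')/2}$, and the following fact. For two distributions on a finite set, let $\Delta(P_0,P_1):=\sum_y\frac{(P_1(y)-P_0(y))^2}{P_0(y)+P_1(y)}$.

\begin{fact}\label{fact:bayes}
Let $b$ be a random bit, and let $y$ be drawn from $P_b$. Then $\Var(\E[2b-1\mid y])\le\Delta(P_0,P_1)$.
\end{fact}

\begin{proof}
Let $\pi:=\Pr[b=1]$ and $P:=\pi P_1+(1-\pi)P_0$. We may assume $0<\pi<1$. By Bayes' rule, $\E[2b-1\mid y]$ differs from its mean by $2\pi(1-\pi)(P_1(y)-P_0(y))/P(y)$. Since $P\ge\pi(1-\pi)(P_0+P_1)$, the variance is at most $4\pi(1-\pi)\Delta(P_0,P_1)$.
\end{proof}

\section{Accuracy Analysis of Theorem~\ref{thm:main}}\label{sec:accuracy}

\subsection{Proof Outline}

\begin{theorem}\label{thm:accuracy}
With probability at least $9/10$, the output of Algorithm~\ref{alg:main} is within $\max\{\rho m,\rho m_0,F\}$ of $m$. The algorithm always makes $O(Q(n,m_0,\rho))$ queries, and it makes $O(Q(n,m,\rho))$ queries in expectation.
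\end{theorem}

The main step is the variance bound of Lemma~\ref{lem:variance}. Lemma~\ref{lem:cmp-accurate} deduces that a comparison is usually correct, and that it seldom reports a large value when $U$ is far above $m$. The errors and the costs of the search then form geometric series.

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:privacy} and~\ref{thm:accuracy}. We run Algorithm~\ref{alg:main} independently $k=O(\log(1/\beta))$ times, with privacy parameter $\eps/k$, and return the median. For the default value $m_0=1$ we have $\rho m_0\le F$, so the term $\rho m_0$ can be dropped.

\subsection{Formal Proofs}

\begin{lemma}\label{lem:variance}
The output of \textbf{CrossEstimate} satisfies $\E X=m$ and
\[
\Var X\le\frac{2m}\lambda+\frac m{p^2}+\frac{m\min\{\theta,\sqrt{2m}\}}p+\frac m{\theta\lambda p}+\frac m{2\theta\lambda^2}.
\]
\end{lemma}

\begin{proof}
Let $C_v:=\sum_{u\in\Gamma(v)}c_{uv}$, so that $\sum_vC_v=m$, $\E A_v=C_v$ and $\E B_v=1$. Given both batches, $Y$ has mean $\sum_vh_vC_vB_v$. Therefore
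\begin{equation}\label{eq:product}
\E[X\mid N,N']-m=\sum_v(A_v-C_v)\,\psi_v,\qquad\text{where }\psi_v:=1-h_vB_v .
\end{equation}
The $A_v$ depend only on the first batch and the $\psi_v$ only on the second. So $\E X=m$.

Each arc into $v$ in the second batch adds at most $C_v/(\lambda^2d_v)$ to the conditional variance of $Y$. There are $\lambda d_v$ such arcs in expectation, so $\E\Var(X\mid N,N')\le m/\lambda$. To bound the second moment of~\eqref{eq:product}, condition on $N'$ and apply Fact~\ref{fact:batch} with the weights $c_{uv}\psi_v$. This gives
\begin{equation}\label{eq:split}
\Var X\le\frac m\lambda+\frac1\lambda\sum_{(u,v)}c_{uv}^2\,\E\psi_v^2+\frac1p\sum_u\E\Big(\sum_{v\in\Gamma(u)}c_{uv}\psi_v\Big)^2 .
\end{equation}
We will use that $h_v^2\le d_v/(4\theta)$, and hence $\|h\|^2:=\sum_vh_v^2\le m/(2\theta)$.

\emph{The first sum.} Fact~\ref{fact:batch} gives $\Var B_v\le(\lambda^{-1}+p^{-1})/d_v$. Since $\E\psi_v^2\le1+h_v^2\Var B_v$ and $c_{uv}\le1$,
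\begin{equation}\label{eq:first}
\sum_{(u,v)}c_{uv}^2\,\E\psi_v^2\le m+\Big(\frac1\lambda+\frac1p\Big)\|h\|^2 .
\end{equation}

\emph{The second sum.} Fix $u$. The variable $\sum_vc_{uv}\psi_v$ has mean $s_u:=\sum_{v\in\Gamma(u)}c_{uv}(1-h_v)$. From $c_{uv}\le d_v/d_u$ and $1-h_v\le\theta/d_v$ we get $s_u\le\theta$. From $c_{uv}\le\min\{1,d_v/d_u\}$ we get $s_u\le\min\{d_u,2m/d_u\}\le\sqrt{2m}$. As $\sum_us_u\le m$, it follows that $\sum_us_u^2\le m\min\{\theta,\sqrt{2m}\}$.

For its variance, apply Fact~\ref{fact:batch} to the second batch, giving each arc $(w,v)$ with $v\in\Gamma(u)$ the weight $c_{uv}h_v/d_v$. We obtain
\[
\Var\Big(\sum_vc_{uv}\psi_v\Big)\le\frac1\lambda\sum_{v\in\Gamma(u)}\frac{h_v^2}{d_v}+\frac1p\sum_wM_{uw}^2,
\qquad M_{uw}:=\sum_{v\in\Gamma(u)\cap\Gamma(w)}\frac{c_{uv}h_v}{d_v}.
\]
Here the choice of $c$ matters. Since $c_{uv}/d_v=1/(d_u+d_v)\le1/d_u$, we have $M_{uw}\le1$. Hence
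\[
\sum_{u,w}M_{uw}^2\le\sum_{u,w}M_{uw}=\sum_{(u,v)}c_{uv}h_v\le m .
\]
Summing over $u$ now gives
\begin{equation}\label{eq:second}
\sum_u\E\Big(\sum_vc_{uv}\psi_v\Big)^2\le m\min\{\theta,\sqrt{2m}\}+\frac{\|h\|^2}\lambda+\frac mp .
\end{equation}
Substituting \eqref{eq:first}, \eqref{eq:second} and the bound on $\|h\|^2$ into \eqref{eq:split} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cmp-accurate}
\textbf{PrivateCompare}$(U,\tau,\sigma,\eta)$ always makes $O(R(U,\sigma/U))$ queries. Let $x:=m/U$.
\begin{enumerate}[nosep]
\item If $m\le\tau-\sigma$, it outputs $1$ with probability at most $\eta+28x/\kappa$.
\item If $m\ge\tau+\sigma$, it outputs $0$ with probability at most $\eta+24/\kappa$. This includes the case $m>U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha\le1$ and $U\le n^2$, both $R_1$ and $R_2$ are at least $\max\{\alpha^{-2},n/(\alpha\sqrt U)\}\ge1$. The number of queries is at most $(2+4\kappa)q=O(R(U,\alpha))$.

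We claim that
\begin{equation}\label{eq:var}
\Var X\le\frac{6\sigma^2}\kappa\max\{x,x^{3/2}\}.
\end{equation}
Recall that $\lambda=q/U$, $p=q/n$ and $\sigma=\alpha U$. The bounds $q\ge\kappa\alpha^{-2}$ and $q\ge\kappa n/(\alpha\sqrt U)$ show that $m/\lambda$ and $m/p^2$ are each at most $x\sigma^2/\kappa$. So the first two terms in Lemma~\ref{lem:variance} total at most $3x\sigma^2/\kappa$.

If $R_1\le R_2$, then $\theta=\infty$ and $q\ge\kappa R_1$. The only other term is $\sqrt2\,m^{3/2}/p\le\sqrt2\,x^{3/2}\sigma^2/\kappa$.

Otherwise $\theta=\alpha^2Up/\kappa$. Then $\theta p=\alpha^2Uq^2/(\kappa n^2)\ge1$ and $q^3\ge\kappa^3n/\alpha^4$. The remaining three terms are at most
\[
\frac{m\theta}p=\frac{x\sigma^2}\kappa,\qquad
\frac m{\theta\lambda p}\le\frac m\lambda\le\frac{x\sigma^2}\kappa,\qquad
\frac m{2\theta\lambda^2}=\frac{xU^2\kappa n}{2\alpha^2q^3}\le\frac{x\sigma^2}{\kappa}.
\]
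This proves~\eqref{eq:var}.

In the first case of the lemma, $x\le1$. By Chebyshev's inequality and $\E\Lambda=4qx$,
\[
\E Z\le\Pr[X>\tau-\sigma/2]+\frac{\E\Lambda}{\kappa q}\le\frac{24x}\kappa+\frac{4x}\kappa .
\]
In the second case, $Z=1$ unless $X<\tau+\sigma/2$. We have $m-\tau-\sigma/2\ge\frac\sigma2\max\{1,x\}$. For $x\le1$ this is immediate. For $x>1$, the condition $\tau+\sigma\le U$ shows that the left side is at least $(x-1)U+\sigma/2\ge x\sigma/2$. Chebyshev's inequality and~\eqref{eq:var} now give $\Pr[Z<1]\le24/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
From now on $U$ denotes the value at the end of Step~\ref{st:coarse}. Note that $U\ge m_0$ on every run. If $m\ge1$, let $U^*$ be the unique level in $(m,2m]$; it exists because $2m\le n^2$.

\emph{Accuracy.} Say that Step~\ref{st:coarse} fails if a comparison at a level $U'\ge4m$ returns $1$, or if the comparison at $U^*$ returns $0$. By Lemma~\ref{lem:cmp-accurate} and~\eqref{eq:levels}, this has probability at most
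\[
\frac{2.5}{400}+\frac{28}\kappa\sum_{U'\ge4m}\frac m{U'}+\frac{24}\kappa\le\frac{2.5}{400}+\frac{38}\kappa<0.02 .
\]
Suppose that it does not fail. Then $m\le U$, and either $U<4m$ or $U<2\max\{m_0,F\}$. In particular, $W\le\max\{\rho m,\rho m_0,F\}$.

If the algorithm returns in Step~\ref{st:exact}, its error exceeds $F$ with probability $e^{-\eps F/2}<0.01$. Otherwise, consider the invariant $m\in[\ell,\ell+D]$. It can break in round $j$ only if $m<\ell+D/4$ and the majority is $1$, or if $m>\ell+3D/4$ and the majority is $0$. In these cases each comparison errs with probability at most $1/8$. The majority of $k=2j+9$ of them errs with probability at most $2^k8^{-k/2}=2^{-j-9/2}$. These probabilities sum to less than $0.05$. If the invariant holds to the end, the error is at most $(3/4)^JU\le W$.

\emph{Queries.} We first show that every run makes $O(Q(n,U,\rho))$ queries. A comparison at level $U'$ in Step~\ref{st:coarse} costs $O(n/\sqrt{U'})$. So that step costs $O(n/\sqrt U)$ in total, and $n/\sqrt U\le Q(n,U,\rho)$.

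In round $j$ of Step~\ref{st:fine}, the relative margin is at least $(4/3)^{j-1}\rho/16$, by~\eqref{eq:margin}. Every term of $R$ is proportional to $\alpha^{-s}$ for some $s\in[1,2]$. So this round costs $O(j(3/4)^jR(U,\rho))$. In view of Step~\ref{st:exact}, everything after Step~\ref{st:coarse} costs $O(\min\{n,R(U,\rho)\})$. This is $O(Q(n,U,\rho))$: if $\rho\ge n^{-1/2}$ then $\rho^{-2}\le n^{1/3}\rho^{-4/3}$, and otherwise $Q(n,U,\rho)=n$.

Since $Q$ is nonincreasing in its second argument and $U\ge m_0$, the worst-case bound follows. It also gives the expected bound when $m=0$. Let $m\ge1$ and $i\ge1$. The event $U\le U^*/2^i$ requires the comparisons at the $i$ levels $U^*,\dots,U^*/2^{i-1}$ all to return $0$. By the second part of Lemma~\ref{lem:cmp-accurate}, this has probability at most $8^{-i}$. Moreover, $Q(n,U^*/2^i,\rho)\le2^{i/2}Q(n,m,\rho)$. Hence
\[
\E\,Q(n,U,\rho)\le Q(n,m,\rho)\sum_{i\ge0}8^{-i}2^{i/2}=O(Q(n,m,\rho)).\qedhere
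\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{The Hard Distribution}

Fix integers $g$ and $d$ with
\begin{equation}\label{eq:params}
g\ge1600,\qquad d\ge16,\qquad 8gd\le n,\qquad \rho\sqrt g\le1/4 .
\end{equation}
Put
\[
N:=\lfloor n/(2g)\rfloor,\qquad t:=\lceil\rho d\sqrt g/4\rceil,\qquad\gamma:=20/\sqrt g .
\]
Then $N\ge4d$, $1\le t\le d/8$ and $\gamma\le1/2$.

Choose $g$ disjoint \emph{blocks} of vertices, each consisting of two sides $L,L'$ of size $N$. The blocks and sides are known to the algorithm, and all other vertices are isolated. For a bit $b$, the distribution $\cD_b$ fills a block as follows. Choose uniformly random sets $S\subseteq L$ and $S'\subseteq L'$ of size $d+bt$, whose vertices we call \emph{active}. Place a uniformly random $d$-regular bipartite graph $H$ between $S$ and $S'$. Order each adjacency list uniformly and independently. When $b=0$, the graph $H$ is complete bipartite.

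Under $\bbP_0$, $\bbP_+$ and $\bbP_-$, the bits $b_1,\dots,b_g$ are independent and equal $1$ with probability $\frac12$, $\frac{1+\gamma}2$ and $\frac{1-\gamma}2$, respectively. Given the bits, block $i$ is drawn independently from $\cD_{b_i}$. The number of edges is
\begin{equation}\label{eq:edges}
|E|=gd^2+dt\sum_ib_i\ \in\ \left[gd^2,\tfrac98gd^2\right].
\end{equation}

\begin{lemma}\label{lem:lower}
An algorithm that returns a value in $(1\pm\rho)|E|$ with probability at least $2/3$ on each of these graphs makes $\Omega(g/\mu)$ queries in expectation under $\bbP_0$, where
\[
\mu:=\min\left\{\frac{3d}N,\ \frac{2t^2}{Nd}+\frac{6t}{d^{3/2}}+\frac8d\right\}.
\]
\end{lemma}

We first put the algorithm in a normal form. When a neighbor query at $u$ returns $w$, we also reveal the position of $u$ in the list of $w$. We then call the edge $uw$ and its two list positions \emph{exposed}. A vertex is \emph{seen} once its degree has been queried or it has been returned as a neighbor. At the cost of doubling the number of queries, we may assume that every query is either a degree query at an unseen vertex of a block, or a neighbor query at an unexposed position of a seen active vertex. Each query makes at most one new vertex seen.

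Condition on the bit of a block and on all answers so far. Then $(S,S',H)$ is uniform among the triples consistent with the answers, because each such triple is compatible with the same number of list orders. The unexposed entries of each list are in uniformly random order, and the unseen vertices on each side are exchangeable.

\subsection{Formal Proofs}

\begin{claim}\label{clm:switch}
Suppose that a block has received at most $d/8$ queries. Let $u\in L$ and $w\in L'$ be seen active vertices. Given the answers and $b=1$, the probability that $uw\notin H$ is at most $2t/d$.
\end{claim}

\begin{proof}
Condition also on $S$ and $S'$, and let $\cF$ be the set of exposed edges. The bipartite complement $\bar H$ of $H$ is uniform among the $t$-regular bipartite graphs on $(S,S')$ that avoid $\cF$.

Take such a graph containing $uw$. Choose an edge $xy\in\bar H$, with $x\in S$ and $y\in S'$, such that neither $uy$ nor $xw$ lies in $\bar H\cup\cF$. All degrees in $\bar H\cup\cF$ are at most $t+d/8$. So the number of choices is at least
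\[
(d+t)t-2t(t+d/8)\ge5td/8 .
\]
Replacing $uw,xy$ by $uy,xw$ gives another $t$-regular graph that avoids $\cF$. Each graph arises in this way at most $t^2$ times, since $y$ must be one of its neighbors of $u$ and $x$ one of its neighbors of $w$. Thus the fraction of graphs containing $uw$ is at most $t^2/(5td/8)\le2t/d$.
\end{proof}

\begin{claim}\label{clm:step}
Suppose that a block has received fewer than $T$ queries, where $T\le d/8$. Let $P_b$ be the distribution of the answer to the next query in this block, given the previous answers and the bit $b$. If both bits are consistent with the previous answers, then
\[
\Delta(P_0,P_1)\le\frac{2t^2}{Nd}+\frac{5t^2T}{d^3}.
\]
\end{claim}

\begin{proof}
By symmetry, assume that the queried vertex $u$ lies in $L$. In both cases below we bound the denominators in $\Delta$ from below by $P_0$.

Consider a degree query. Suppose that $r$ vertices of $L$ are seen, of which $s$ are active; here $s\le r\le d/8$. Then $u$ is active with probability $(d+bt-s)/(N-r)$. Using $N\ge4d$,
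\[
\Delta\le\frac{t^2}{N-r}\left(\frac1{d-s}+\frac1{N-r-d}\right)\le\frac{32t^2}{31N}\left(\frac8{7d}+\frac1{2d}\right)\le\frac{2t^2}{Nd}.
\]

Now consider a neighbor query. Suppose that $u$ has $j$ exposed edges, and that $s$ further active vertices of $L'$ are seen; here $j+s\le T\le d/8$. Each of these $s$ vertices is returned with probability $1/(d-j)$ if $b=0$. If $b=1$, Claim~\ref{clm:switch} shows that this probability lies between $(1-\delta)/(d-j)$ and $1/(d-j)$, where $\delta:=2t/d$. For both values of $b$, the remaining probability is spread uniformly over the unseen vertices of $L'$. The revealed position is uniform among the unexposed positions of the returned vertex, again for both values of $b$. Therefore
\[
\Delta\le\frac{s\delta^2}{d-j}+\frac{(s\delta/(d-j))^2}{1-s/(d-j)}=\frac{s\delta^2}{d-j-s}\le\frac{5t^2T}{d^3}.\qedhere
\]
\end{proof}

The \emph{transcript} consists of the algorithm's coins and all the answers it receives. Let $q_i$ be the number of queries made in block $i$, and let $z_i:=\E_0[2b_i-1\mid\text{transcript}]$.

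\begin{claim}\label{clm:block}
For every $i$, we have $\E_0z_i=0$ and $\E_0z_i^2\le\mu\,\E_0q_i$.
\end{claim}

\begin{proof}
The conditional expectation of $2b_i-1$, given the transcript so far, is a martingale in $[-1,1]$. It starts at $0$ and ends at $z_i$. Since the blocks are independent, it moves only at queries in block $i$. By Fact~\ref{fact:bayes}, the conditional variance of such a move is at most $\Delta(P_0,P_1)$. It is zero if the answers already determine $b_i$.

Martingale increments are orthogonal and $z_i^2\le1$. So for any stopping rule, $\E_0z_i^2$ is at most the expected sum of the conditional variances up to the stop, plus the probability that the rule is triggered. We use two rules.

First, stop once block $i$ has received at least $T:=\min\{d/8,d^{3/2}/t\}$ queries. By Claim~\ref{clm:step} and Markov's inequality,
\[
\E_0z_i^2\le\left(\frac{2t^2}{Nd}+\frac{5t^2T}{d^3}+\frac1T\right)\E_0q_i\le\left(\frac{2t^2}{Nd}+\frac{6t}{d^{3/2}}+\frac8d\right)\E_0q_i .
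\]

Second, stop once an active vertex of block $i$ is seen, or the block has received at least $N/2$ queries. Until then, every query in the block is a degree query. It finds an active vertex with probability at most $2(d+t)/N$, and it has $\Delta\le\sum_y|P_1(y)-P_0(y)|\le4t/N$. Hence
\[
\E_0z_i^2\le\frac{4t+2(d+t)+2}N\,\E_0q_i\le\frac{3d}N\,\E_0q_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $q:=\sum_i\E_0q_i$. For a fixed transcript, let $\ell_{i,b}$ be the probability that a block drawn from $\cD_b$ agrees with the answers given in block $i$. Then $z_i=(\ell_{i,1}-\ell_{i,0})/(\ell_{i,1}+\ell_{i,0})$. By independence of the blocks, the likelihood ratio of the transcript under $\bbP_\pm$ to that under $\bbP_0$ is $\prod_i(1\pm\gamma z_i)$.

We have $-\ln(1+y)\le-y+y^2$ for $|y|\le1/2$. So Claim~\ref{clm:block} gives, for the distributions of the transcript,
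\[
\KL(\bbP_0\|\bbP_\pm)=-\sum_i\E_0\ln(1\pm\gamma z_i)\le\gamma^2\mu q .
\]
By Pinsker's inequality and the triangle inequality, the transcripts under $\bbP_+$ and $\bbP_-$ are at total variation distance at most $\sqrt{2\gamma^2\mu q}$.

On the other hand, let $m_*:=gd^2+gdt/2$. Under $\bbP_\pm$, the sum $\sum_ib_i$ has mean $g/2\pm10\sqrt g$ and variance at most $g/4$. By Chebyshev's inequality and~\eqref{eq:edges}, with probability at least $0.99$,
\[
\pm(|E|-m_*)\ge5dt\sqrt g\ge\tfrac54\rho gd^2>\rho|E| .
\]
So the output exceeds $m_*$ with probability at least $0.66$ under $\bbP_+$, and at most $0.34$ under $\bbP_-$. Thus $2\gamma^2\mu q\ge0.32^2$. Since $\gamma^2=400/g$, this gives $q=\Omega(g/\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
{\bf Case 1: $\rho\ge10^{-3}$ or $\min\{n,m\}\le10^6$.} Here $Q(n,m,\rho)=O(n/\sqrt m)$, and the hidden subgraph argument of~\cite{GR} applies. Let $k:=\min\{\lfloor\sqrt{m/2}\rfloor,\lfloor n/4\rfloor\}$, so that $k=\Theta(\sqrt m)$. Let $G_0$ be a fixed copy of $K_{k,k}$ together with isolated vertices. Let $G_1$ be $G_0$ with a second copy on a random set of its isolated vertices. As $\rho\le1/4$, the algorithm distinguishes $G_0$ from $G_1$ with advantage at least $1/3$. The two runs agree until a vertex of the second copy is queried. If the run on $G_0$ makes $q$ queries in expectation, this happens with probability at most $2kq/(n-2k)\le4kq/n$. Hence $q\ge n/(12k)$.

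{\bf Case 2: $\rho<10^{-3}$ and $n,m>10^6$.} We may assume that $\rho\ge\min\{n,m\}^{-1/2}$. Indeed, increasing $\rho$ to this value only makes the task easier, and $Q$ still equals $n$ there.

Let $K$ be the point of the interval $[\sqrt m,\sqrt m/\rho]$ closest to $(n/\rho)^{2/3}$. Since $\rho^{-2}\le(n/\rho)^{2/3}\le n$ and $\sqrt m\le n$, we have $K\le n$. Put $g_*:=K^2/m$ and $d_*:=m/K$. Then
\[
1\le g_*\le\rho^{-2},\qquad d_*\ge\rho\sqrt m\ge1,\qquad g_*d_*=K,\qquad g_*d_*^2=m .
\]
With $B:=20000$, choose
\[
g:=\max\{1600,\lfloor g_*/B\rfloor\},\qquad d:=\max\{16,\lfloor d_*/B\rfloor\}.
\]
Then $g=\Theta(g_*)$ and $d=\Theta(d_*)$. Checking the possible values of the two maxima gives
\[
gd\le\max\Big\{25600,\frac{1600K}B\Big\}\le\frac n8,\qquad
gd^2\le\max\Big\{409600,\frac{256m}B\Big\}\le\frac m2,\qquad
\rho\sqrt g\le\max\{40\rho,B^{-1/2}\}\le\frac14 .
\]
So \eqref{eq:params} holds. By~\eqref{eq:edges}, every graph in the construction has between $cm$ and $m$ edges, for a small enough $c$.

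We have $N=\Theta(n/g)$. Also $t=\Theta(\rho\sqrt m)$, because $\rho\sqrt m\ge1$. Lemma~\ref{lem:lower} therefore gives a lower bound of order
\begin{equation}\label{eq:final}
\max\left\{\frac{nK}m,\ \min\left\{\frac n{\rho^2K},\ \frac{\sqrt K}\rho,\ K\right\}\right\}.
\end{equation}
Suppose first that $\sqrt m/\rho\le(n/\rho)^{2/3}$. Then $K=\sqrt m/\rho$, and $nK/m=n/(\rho\sqrt m)\ge n^{1/3}/\rho^{4/3}$. So \eqref{eq:final} is at least $Q/2$.

Otherwise $K\ge(n/\rho)^{2/3}\ge\rho^{-2}$, and the inner minimum equals $n/(\rho^2K)$. If $K=\sqrt m$, this is $n/(\rho^2\sqrt m)\ge Q$. If $K=(n/\rho)^{2/3}$, it is $n^{1/3}/\rho^{4/3}\ge n/(\rho\sqrt m)$, and so it is at least $Q/2$.
\end{proof}

We finish with the standard group privacy argument showing that the range of $\eps$ cannot be extended.

\begin{proposition}\label{prop:range}
Let $n\ge8$, $1\le m\le n^2/16$, $\rho\le1/4$ and $\eps\le1/2$. Suppose that an algorithm, with any number of queries, returns a value in $(1\pm\rho)|E|$ with probability at least $2/3$ on all $n$-vertex graphs with $m\le|E|\le2m$. If it is $\eps$-edge DP, then $\rho m=\Omega(1/\eps)$. If it is $\eps$-node DP, then $\rho m=\Omega(n/\eps)$.
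\end{proposition}

\begin{proof}
Let $G$ have $m$ edges, all within a set of $\lfloor n/2\rfloor$ vertices. Obtain $G'$ by adding $k:=\lfloor3\rho m\rfloor+1\le m$ edges between this set and as few of the other vertices as possible. No output is correct for both graphs. If they are $r$ neighboring steps apart, group privacy gives $2/3\le e^{\eps r}/3$. Hence $r\ge(\ln2)/\eps>1$, and so $r-1\ge r/2=\Omega(1/\eps)$. For edge privacy take $r=k$, so that $r-1\le3\rho m$. For node privacy take $r=\lceil k/\lfloor n/2\rfloor\rceil$, so that $r-1\le3\rho m/\lfloor n/2\rfloor$.
\end{proof}

\section{Conclusions and open questions}\label{sec:open}

For constant success probability, the query complexity of estimating the average degree is $\Theta(Q(n,m,\rho))$. It is the same without privacy, with edge privacy and with node privacy, over the whole range of $\eps$ in which the task is possible, up to constant factors. Several questions remain.

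{\bf Small failure probability.} Our lower bound treats constant $\beta$. We do not know in which regimes the full factor $\log(1/\beta)$ in the number of queries is needed.

{\bf Node privacy for graphs of small maximum degree.} The additive error in Corollary~\ref{cor:main} is optimal for worst-case graphs. An algorithm that reads the whole graph can make its error scale with a bound on the maximum degree~\cite{KNRS}. Can this be done with $O(Q(n,m,\rho))$ queries?

{\bf Pair queries.} With adjacency queries in addition, $\tilde O(n/(\rho\sqrt m)+\rho^{-4})$ queries suffice~\cite{TT}. For $m=n^{16/11}$ and $\rho=n^{-1/11}$ this is $\tilde O(n^{4/11})$, while Theorem~\ref{thm:lower} gives $\Omega(n^{5/11})$ without them. So adjacency queries provably help, and it would be interesting to determine the exact complexity in that model.

\appendix
\section{Expected Coupled Sensitivity Yields a Private Bit}\label{app:bit}

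\begin{proof}[Proof of Theorem~\ref{thm:bit}]
On input $G$, the mechanism outputs $1$ with probability $\pi(G)=\eta+(1-2\eta)\E\cA(G)$, which lies in $[\eta,1-\eta]$. Let $G$ and $G'$ be edge-neighboring. Every coupling $(Z,Z')$ of $\cA(G)$ and $\cA(G')$ satisfies $|\pi(G)-\pi(G')|\le\E|Z-Z'|$. So $|\pi(G)-\pi(G')|\le\ECS_\cA$. Each of the two outputs has probability at least $\eta$ on $G'$. Its probability on $G$ is therefore larger by a factor of at most $1+\ECS_\cA/\eta\le e^{\ECS_\cA/\eta}$.
\end{proof}

\end{document}
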